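# Radiation backreaction on axion oscillations to all orders: absence of damping and the critical field for trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axion electrodynamics, linearized around a static magnetic field of finite extent, is analyzed without expanding in the coupling. A homogeneous axion oscillation is not radiatively damped at any coupling, contrary to an earlier estimate. Its late-time form and its energy loss are obtained exactly. Backreaction changes character at a critical field $B_c$, with $g^2B_c^2R^2$ of order $(1+mR)/(mR)^2$ for a magnet of radius $R$. Below $B_c$ the radiated power obeys an explicit bound. Above it, suitable magnets trap an axion mode forever, amplify the oscillation without bound, or radiate arbitrarily large power. The critical magnetic energy is found up to a factor $\log\log mR$, and it tends to zero for large magnets.

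## 1. Aims

Axions convert into light in a static magnetic field [1,2]. Haloscope theory, including its general bounds on the signal power [3], usually treats the axion field as prescribed. Patkós [4] asked how the emitted light acts back on a homogeneous axion oscillation in a finite magnet. He computed the energy loss at order $g^2$. Assuming that the field stays homogeneous, he found exponential damping, with lifetimes between $5\cdot10^9$ and $5\cdot10^{10}$ years.

Backreaction on bound axion clumps has been treated through the leading-order energy balance [5,6] and by simulation [7]. Berger and Bhoonah [8] computed the $O(g^2)$ correction to an extended oscillation with spatial dependence neglected, and found the expansion parameter $(gB/m)^2$. Guendelman [9] obtained planar localized states of massless axions and photons in a self-consistent field extending to infinity. To my knowledge, neither the late-time behaviour at arbitrary coupling nor trapping by a finite magnet has been determined.

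This paper answers both questions for the linearized equations of [4], with no homogeneity assumption and no expansion in coupling or retardation. Section 3 gives the energy loss to all orders. Section 4 shows that the damping of [4] does not occur and finds what replaces it. Sections 5 and 6 lead to the main result, the two-sided bounds (25) and (26) on the critical field and energy.

Besides the spectral theorem, the Sobolev inequalities and Schauder's fixed point theorem, three standard facts are used.

* **Rellich's lemma** [10]. A square-integrable solution of $(\Delta+k^2)u=0$ outside a ball, with $k$ real and nonzero, vanishes.
* **Unique continuation** [11]. A vector function on $\mathbb R^3$ with $|\Delta u|\le C(|u|+|\nabla u|)$ that vanishes on an open set vanishes everywhere.
* **Analytic Fredholm theorem** [12]. If $K(z)$ is compact and analytic on a connected domain, and $1+K(z)$ is invertible at one point, then its inverse is meromorphic.

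## 2. Linearized Equations and the Conservation of the Energy

We set $\hbar=c=1$ and work in vacuum, with axion mass $m>0$. A *magnet* is a smooth, real, divergence-free field $\mathbf B_0$ with compact support in the ball $\Omega=\{|\mathbf x|<R\}$, maintained by a fixed current. Write

$$\mathbf b=g\mathbf B_0,\qquad B_{\max}=\sup|\mathbf B_0|,\qquad U=\tfrac12\int \mathbf B_0^2,\qquad X=mR .$$

From now on $c$ and $C$ denote positive absolute constants. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2$ product, and $\|\cdot\|_\Omega$ is the norm of $L^2(\Omega)$.

With the signs of [4], small fields around the magnet obey

$$\ddot a-\Delta a+m^2a=-\mathbf b\cdot\mathbf E,\qquad \dot{\mathbf E}=\nabla\times\mathbf B+\dot a\,\mathbf b,\qquad \dot{\mathbf B}=-\nabla\times\mathbf E, \tag{1}$$

together with the Gauss laws $\nabla\cdot(\mathbf E-a\mathbf b)=\nabla\cdot\mathbf B=0$. We use complex solutions, whose real parts are the physical fields. The power passed to the electromagnetic sector is $\int\dot a\,\mathbf b\cdot\mathbf E$, evaluated on the real fields.

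For $\Psi=(a,\dot a,\mathbf E,\mathbf B)$, equations (1) read $i\dot\Psi=H\Psi$ and conserve

$$\|\Psi\|^2=\int\left(|\dot a|^2+|\nabla a|^2+m^2|a|^2+|\mathbf E|^2+|\mathbf B|^2\right).$$

The coupling is a bounded symmetric perturbation of the free generator, so $H$ is self-adjoint. Its kernel consists of the states with $\dot a=0$, curl-free $\mathbf E$ and $\mathbf B$, and $(m^2-\Delta)a=-\mathbf b\cdot\mathbf E$. Orthogonality to these states is equivalent to the Gauss laws. The physical space is therefore $\mathcal H=(\ker H)^\perp$. An eigenvector of $H$ in $\mathcal H$ will be called a *trapped mode*.

By a *homogeneous oscillation* we mean a solution

$$\Psi(t)=a_0e^{-imt}(1,-im,\mathbf b,0)+Y(t),\qquad a_0\neq0,$$

where $Y(0)\in\mathcal H$ is an arbitrary finite-energy disturbance. Its energy density at infinity is $\rho=m^2|a_0|^2/2$. Substitution into (1) gives

$$Y(t)=e^{-itH}Y(0)+a_0\,\frac{e^{-imt}-e^{-itH}}{i(H-m)}\,f,\qquad f=(0,-|\mathbf b|^2,0,-\nabla\times\mathbf b)\in\mathcal H. \tag{2}$$

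## 3. Energy Transfer to All Orders in the Coupling

Let $G_k$ be convolution with $e^{ik|\mathbf x|}/4\pi|\mathbf x|$, and let $P_L,P_T$ be the longitudinal and transverse projections. At frequency $\omega$, Maxwell's equations become

$$\nabla\times\nabla\times\mathbf E-\omega^2\mathbf E=-\omega^2\mathbf F,\qquad \mathbf F=a\mathbf b. \tag{3}$$

The retarded solution is $\mathbf E=\Sigma(\omega)\mathbf F$, where

$$\Sigma=-(\omega^2+\nabla\,{\rm div})G_\omega=P_L+\Sigma_T,\qquad \Sigma_T=-\omega^2G_\omega P_T. \tag{4}$$

For ${\rm Im}\,\omega>0$ one has $\Sigma_T=-i\omega\int_0^\infty e^{i\omega t}\,T(t)\,dt$, with

$$T(t)=\cos(t\sqrt{-\Delta})P_T=\cos(t\sqrt{-\Delta})+\nabla\,{\rm div}\left[\frac{1_{|\mathbf x|>t}}{4\pi|\mathbf x|}*\;\cdot\;\right].$$

This formula and Huygens' principle show that, between points of $\Omega$, $T(t)=0$ for $t\ge2R$ and $\int_0^{2R}T\,dt=0$. Hence $\Sigma(\omega)$ is an entire function of $\omega$ as an operator on $L^2(\Omega)$. Now use $\|T\|\le1$, once directly and once after subtracting $e^{i\omega R}$ from $e^{i\omega t}$. For real $\omega$ this gives

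$$\|\Sigma_T(\omega)\|_{L^2(\Omega)\to L^2(\Omega)}\le\min(2|\omega|R,\ \omega^2R^2). \tag{5}$$

For $\omega>0$, Fourier transformation gives

$${\rm Im}\langle\mathbf F,\Sigma\mathbf F\rangle=-\frac{\omega^3}{16\pi^2}\int_{S^2}|\mathbf n\times\hat{\mathbf F}(\omega\mathbf n)|^2\,d\mathbf n . \tag{6}$$

Call $\mathbf F$ *nonradiating* if the integrand vanishes [13]. In that case $\Sigma\mathbf F=O(|\mathbf x|^{-2})$. By Rellich's lemma and analyticity, $\Sigma\mathbf F$ then vanishes in the unbounded component of the complement of ${\rm supp}\,\mathbf F$. Conversely, if (3) has a compactly supported solution $\mathbf E$, then (4) gives $\Sigma\mathbf F=\mathbf E$, and $\mathbf F$ is nonradiating.

Eliminating $\mathbf E$ leaves the exact axion equation

$$(-\Delta-k_a^2)\,a+W(\omega)a=0,\qquad W(\omega)a=\mathbf b\cdot\Sigma(\omega)(a\mathbf b),\qquad k_a=\sqrt{\omega^2-m^2},$$

where ${\rm Im}\,k_a>0$ for ${\rm Im}\,\omega>0$. The operator $K(\omega)=G_{k_a}W(\omega)$ is compact on $L^2(\Omega)$ and analytic in $(\omega,k_a)$. Since $\sup G_01_\Omega=R^2/2$, we have $\|G_0\|\le R^2/2$ on $L^2(\Omega)$. Therefore

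$$\|K(m)\|\le\eta:=\tfrac12g^2B_{\max}^2R^2\,(1+2X). \tag{7}$$

For a fixed $\mathbf B_0$, the operator $K(m)$ is $g^2$ times a fixed compact operator. So $1+K(m)$ is invertible for all $g$ outside a set with no finite accumulation point. When it is invertible, there is a steady state

$$a=a_0\psi e^{-imt},\qquad \mathbf E=a_0e^{-imt}\,\Sigma(m)(\psi\mathbf b),\qquad \psi=1-G_0W(m)\psi . \tag{8}$$

At large distance $\psi=1-\alpha/|\mathbf x|+O(|\mathbf x|^{-2})$, with $4\pi\alpha=\int W\psi$. The time-averaged energy transfer is $P=-(\rho/m)\,{\rm Im}\langle\psi,W\psi\rangle$. Use (6), and note that $\langle G_0W\psi,W\psi\rangle$ is real. One arrives at

$$P=\frac{\rho m^2}{16\pi^2}\int_{S^2}\big|\mathbf n\times\widehat{\psi\mathbf b}(m\mathbf n)\big|^2d\mathbf n=-\frac{4\pi\rho}{m}\,{\rm Im}\,\alpha . \tag{9}$$

At order $g^2$ one sets $\psi=1$, and (9) reduces to the retarded double integral of [4]. The long-wavelength term $\propto(\int\mathbf B_0)^2$ given there vanishes for any divergence-free field of compact support.

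The last expression in (9) equals the inward axion energy flux through a large sphere. Thus the radiated energy is resupplied from outside the magnet. This supply is lost when $\Delta a$ is dropped from the axion equation.

## 4. Late-Time Axion Oscillation in the Magnet

For $\delta>0$, define the time average

$$a_\delta=\delta\int_0^\infty e^{(im-\delta)t}a(t)\,dt,$$

and similarly for the other fields. With $\omega=m+i\delta$, the Laplace transform of (1) reads

$$\mathbf E_\delta=\Sigma(\omega)(a_\delta\mathbf b)+\mathbf E^{\rm free}_\delta,\qquad a_\delta=a^{\rm free}_\delta-G_{k_a}(\mathbf b\cdot\mathbf E_\delta). \tag{10}$$

The free fields start from the initial values of $(\mathbf E-a\mathbf b,\mathbf B)$ and $(a,\dot a)$. Apart from the term $a_0e^{-imt}$, they have finite energy and continuous spectrum, so their averages tend to zero in $L^2$. Consequently

$$\big(1+K(m+i\delta)\big)a_\delta=a_0+o(1)\quad\text{in }L^2(\Omega),\qquad\delta\to0. \tag{11}$$

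Together with (7), this gives, at every coupling,

$$\limsup_{t\to\infty}\|a(t)\|_\Omega\ \ge\ \frac{|a_0|\,|\Omega|^{1/2}}{1+\eta}. \tag{12}$$

The same argument applies to ${\rm Re}\,a$, with $a_0/2$ in place of $a_0$.

To find the full late-time form we need the spectrum of $H$.

**Continuous spectrum.** For ${\rm Im}\,\omega>0$ the operator $1+K(\omega)$ is invertible, since a null vector would give a nonreal eigenvalue of $H$. Apply the analytic Fredholm theorem, using $k_a$ as the variable near $\omega=\pm m$. It shows that invertibility fails at only finitely many points of any bounded real interval.

For a compactly supported source and $\omega\ne0$, the elimination of Section 3 expresses $(H-\omega)^{-1}$, on any bounded region, through $(1+K(\omega))^{-1}$ and operators analytic in $(\omega,k_a)$. The lower half-plane follows by time reversal. The localized resolvent thus has continuous boundary values outside a discrete set. By Stone's formula, $H$ has no singular continuous spectrum.

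**Trapped modes.** By Rellich's lemma, the electromagnetic field of a trapped mode vanishes outside $\Omega$. If $|\omega|>m$, so does $a$. Moreover

$$\mathbf E=a\mathbf b+\frac i\omega\nabla\times\mathbf B,\qquad(-\Delta-\omega^2)\mathbf B=i\omega\nabla\times(a\mathbf b).$$

Hence $u=(a,\mathbf B)$ satisfies the hypothesis of unique continuation, and vanishes. If $|\omega|\le m$, the mode is determined by a null vector of $1+K(\omega)$. So there are only finitely many independent trapped modes $\Phi_j$, and their frequencies satisfy $0<|\omega_j|\le m$.

**The limit.** Suppose that $1+K(m)$ is invertible. Then $\pm m$ are not eigenvalues. Near $m$ the localized resolvent is analytic in $k_a$. The spectral density $\nu(\lambda)$ of $f$, restricted to any bounded region, is therefore Hölder continuous with exponent $1/2$ in the energy norm.

Take a smooth cutoff $\vartheta$ supported in this neighbourhood and equal to 1 near $m$. The part of (2) containing $\vartheta(H)f$ is

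$$a_0e^{-imt}\int\vartheta(\lambda)\,\nu(\lambda)\,\frac{1-e^{-it(\lambda-m)}}{i(\lambda-m)}\,d\lambda .$$

The integral converges as $t\to\infty$, by Dirichlet's integral and the Riemann–Lebesgue lemma.

The rest of (2) has the form $e^{-imt}v_1+e^{-itH}v_2$ with $v_1,v_2\in\mathcal H$. The absolutely continuous part of $e^{-itH}v_2$ tends weakly to zero. On the domain of $H$ in $\mathcal H$, the Gauss laws give $\mathbf E,\mathbf B,\dot a\in H^1$ and $a\in H^2$. Local compactness and density then give convergence to zero in the energy norm on bounded regions. Finally, (10) and (11) identify the coefficient of $e^{-imt}$ with (8). We have proved:

**Theorem 1.** *For every magnet and every coupling, a homogeneous oscillation satisfies (12), so it never dies out. Suppose $1+K(m)$ is invertible, which holds for all $g$ outside a discrete set. Then, in the energy norm on every bounded region,*

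$$\Psi(t)=\Psi_{\rm steady}(t)+\sum_jc_je^{-i\omega_jt}\Phi_j+o(1),\qquad t\to\infty .$$

*The sum is finite, and $\Psi_{\rm steady}$ is the state (8), which radiates the constant power (9).*

The parameters used in [4] are

$$g=10^{-12}\,{\rm GeV}^{-1},\quad B_{\max}=10\,{\rm T},\quad R=10\,{\rm cm},\quad m\le10^{-14}\,{\rm GeV}.$$

They give $gB_{\max}R\approx10^{-12}$ and $\eta<6\cdot10^{-24}$. The next section shows that there are no trapped modes when $\eta<1$. After arbitrarily long times, the amplitude in the magnet therefore differs from $a_0$ by at most $\eta/(1-\eta)$, in relative root mean square. This bound also stays small as $m\to0$, so the parameter $(gB/m)^2$ of [8] does not govern a finite magnet.

## 5. Backreaction Below the Critical Field

The longitudinal part of $W$ is nonnegative, so only the transverse part can bind an axion. We measure it by

$$\epsilon=\sup_{0<\omega\le m}\ \sup_{u,v}\ \frac{|\langle v\mathbf b,\Sigma_T(\omega)\,u\mathbf b\rangle|}{\|\nabla u\|_2\|\nabla v\|_2},$$

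where $u,v$ range over the homogeneous Sobolev space $\dot H^1(\mathbb R^3)$.

Assume $\epsilon<1$. A null vector of $1+K(\omega)$ with $0<\omega\le m$ extends to $a=-G_{k_a}Wa$ on $\mathbb R^3$, and

$$0={\rm Re}\left[\|\nabla a\|_2^2+(m^2-\omega^2)\|a\|_2^2+\|P_L(a\mathbf b)\|_2^2+\langle a\mathbf b,\Sigma_T\,a\mathbf b\rangle\right]\ge(1-\epsilon)\|\nabla a\|_2^2 .$$

The mass term is absent when $\omega=m$. Negative frequencies follow by complex conjugation. So there is no trapped mode, and $1+K(m)$ is invertible.

Let $h=\min(1,R/|\mathbf x|)$, for which $\|\nabla h\|_2^2=4\pi R$. The function $u=h-G_0W\psi$ equals $\psi$ in $\Omega$ and satisfies

$$\langle\nabla v,\nabla u\rangle+\langle v\mathbf b,\Sigma(m)\,u\mathbf b\rangle=\langle\nabla v,\nabla h\rangle\quad\text{for all }v\in\dot H^1. \tag{13}$$

Taking $v=u$ gives $(1-\epsilon)\|\nabla u\|_2\le\sqrt{4\pi R}$. Hence

$$P\le\frac{4\pi\rho R}{m}\,\frac{\epsilon}{(1-\epsilon)^2}. \tag{14}$$

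It remains to bound $\epsilon$. The bound on $G_0$ is equivalent to $\|u\|_\Omega^2\le\frac12R^2\|\nabla u\|_2^2$. With (5) it gives

$$\epsilon\le\tfrac12g^2B_{\max}^2R^2\min(2X,X^2). \tag{15}$$

There is also a bound by the magnetic energy alone:

$$\epsilon\le C\,g^2mU\,\frac{X\log(2+X)}{1+X}. \tag{16}$$

We prove it at each $\omega\le m$. This suffices because the right side increases with $m$.

**The case $\omega R\le1$.** The kernel of $\Sigma_T=-\omega^2G_\omega-\nabla{\rm div}(G_\omega-G_0)$ is bounded by $C\omega^2/|\mathbf x|$. The Hardy–Littlewood–Sobolev inequality bounds the form by $C\omega^2\|u\mathbf b\|_{6/5}\|v\mathbf b\|_{6/5}$. Since

$$\|u\mathbf b\|_{6/5}\le\|\mathbf b\|_2\|u\|_{L^3(\Omega)}\le CR^{1/2}\|\mathbf b\|_2\|\nabla u\|_2,$$

the claim follows.

**The case $\omega R>1$.** Rescale so that $\omega=1$. With a smooth partition of unity, split the multiplier $P_T/(\mathbf k^2-1-i0)$ into six pieces near the unit sphere and a remainder. Each piece is supported where $k_z\ge1/2$ and $|\mathbf k_\perp|\le0.9$, after a rotation of the axes.

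The remainder is bounded by $C/|\mathbf k|$. Its contribution is at most $C\|u\mathbf b\|_{3/2}\|v\mathbf b\|_{3/2}$, and $\|u\mathbf b\|_{3/2}\le C\|\mathbf b\|_2\|\nabla u\|_2$.

For the six pieces we follow Agmon and Hörmander [14]. Each is a smooth compactly supported function times $(k_z-p-i0)^{-1}$, where $p=\sqrt{1-\mathbf k_\perp^2}$. Its inverse Fourier transform in $k_z$ is therefore uniformly bounded. Let $\Pi_\perp$ project onto $|\mathbf k_\perp|\le1$. The contribution of one piece is at most

$$C\int\|\Pi_\perp(u\mathbf b)\|_{L^2_\perp}dz\ \int\|\Pi_\perp(v\mathbf b)\|_{L^2_\perp}dz . \tag{17}$$

In each plane, split $u=u_<+u_>$ at $|\mathbf k_\perp|=1$, as in the Brezis–Gallouët inequality [15]. Cauchy–Schwarz with the weight $\mathbf k_\perp^2+R^{-2}$ gives

$$\|u_<\|_{L^\infty_\perp}\le C\sqrt{\log(2+R)}\left(\|\nabla_\perp u\|_{L^2_\perp}+R^{-1}\|u\|_{L^2_\perp}\right).$$

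For the other part,

$$\|\Pi_\perp(u_>\mathbf b)\|_{L^2_\perp}\le C\|u_>\mathbf b\|_{L^1_\perp}\le C\|\nabla_\perp u\|_{L^2_\perp}\|\mathbf b\|_{L^2_\perp}.$$

We may first multiply $u$ by a smooth cutoff equal to 1 on $\Omega$ and supported in $|\mathbf x|<2R$. By Sobolev's inequality, the new function has $\|\nabla u\|_2+R^{-1}\|u\|_2$ bounded by $C$ times the original $\|\nabla u\|_2$. Cauchy–Schwarz in $z$ now bounds the first factor of (17) by $C\sqrt{\log(2+R)}\,\|\mathbf b\|_2\|\nabla u\|_2$. The second factor is treated in the same way, which proves (16).

**Theorem 2.** *If the right side of (15) or of (16) is less than 1, the magnet has no trapped mode. Every homogeneous oscillation then converges locally to the steady state (8), whose power obeys (14).*

## 6. Trapping and Amplification Above the Critical Field

The multiplier of $\Sigma_T$ is negative for $|\mathbf k|>\omega$. A field modulated at a wave number slightly above $m$ therefore attracts axions. Modulated fields are familiar as a means of phase matching [16]; here the radiation must also cancel exactly. As in the method of von Neumann and Wigner [17], we choose the wave first and then find the field that supports it.

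### Reduction to a scalar equation

Fix $0\le\kappa\le\min(m/2,1/R)$, and put $\omega=\sqrt{m^2-\kappa^2}$ and $\mathcal G=(-\Delta+\kappa^2)^{-1}$. Let $\mathbf E$ be a real, smooth, compactly supported field that is azimuthal and axially symmetric. Define

$$\mathbf J=(-\Delta-\omega^2)\mathbf E,\qquad Q=\mathbf J\cdot\mathbf E/\omega^2 .$$

Suppose that a positive, axially symmetric function $\varphi$ solves

$$\varphi=\mathcal G(Q/\varphi),\qquad\text{and set}\qquad\mathbf b=-\frac{\mathbf J}{\omega^2\varphi}. \tag{18}$$

Then $\mathbf b$ is azimuthal and axially symmetric, hence divergence-free. The pair $(\varphi,\mathbf E)$ satisfies (3) and $(-\Delta+\kappa^2)\varphi=-\mathbf b\cdot\mathbf E$. It thus gives an exact solution of (1) with frequency $\omega$ and no radiation.

Equations like (18) are classical when $Q\ge0$ [18]. Our $Q$ need not be nonnegative, so we make its negative part small.

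### Choice of the wave

For a length $\ell$, put $w=\ell/\sqrt{1+m\ell}$. Take either $d=\ell$ or $d=w$, and let $L=1+\log(\ell/d)$. Define $\tau>4$ by

$$e^\tau=15\,\tau L,$$

so that $\tau\le2\log(15L)$. Fix $\ell$ by the condition $4\tau\ell=R$. The tube $S=\{r_\perp\le d,\ |z|\le\tau\ell\}$ then lies in $|\mathbf x|<R/2$.

Let $\zeta$ be a smooth axially symmetric cutoff supported in $S$, equal to 1 for $r_\perp\le d/2$ and $|z|\le(\tau-1)\ell$. Choose it to vary on the scale $d$ transversally and on the scale $\ell$ along the axis. Set

$$s={\rm sech}(z/\ell),\qquad\mathbf v=s\,\zeta\,\frac{(-y,x,0)}{d},\qquad\mathbf E=\mathbf v\cos qz,\qquad q^2=\omega^2+\frac\Lambda{w^2}.$$

Here $\Lambda\ge4$ is an absolute constant, chosen below. Direct differentiation gives

$$\mathbf J=\frac{\Lambda}{w^2}\mathbf v\cos qz+2q\,\partial_z\mathbf v\sin qz-\Delta\mathbf v\cos qz .$$

We have $|\partial_z\mathbf v|\le Cs/\ell$, $|\Delta\mathbf v|\le Cs/w^2$ and $qw^2/\ell\le1+\sqrt\Lambda$. Therefore

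$$|\mathbf J|\le\frac{C\Lambda s}{w^2},\qquad\Big|(\omega w)^2Q-\Lambda|\mathbf v|^2\cos^2qz\Big|\le C\sqrt\Lambda\,s^2\,1_S . \tag{19}$$

We claim that, on $S$,

$$\mathcal G(s1_S)\le Cd^2Ls,\qquad\mathcal G\big(|\mathbf v|^2\cos^2(qz)/s\big)\ge c\,d^2Ls . \tag{20}$$

*Upper bound.* The kernel of $\mathcal G$, integrated over a cross-section of $S$, is at most $Cd^2/(d+|z-z'|)$. The range $|z-z'|\le\ell$ contributes at most $Cd^2Ls(z)$. The remaining range contributes at most $Cd^2/(1+\xi)$, where $\xi=|z|/\ell\le\tau$. Since $e^\xi/(1+\xi)$ is increasing, the definition of $\tau$ gives $1/(1+\xi)\le15Le^{-\xi}\le15Ls$.

*Lower bound.* On $S\times S$ the kernel is at least $c/(d+|z-z'|)$, because $\kappa R\le1$. Where $\zeta=1$ and $r_\perp\ge d/4$, we have $|\mathbf v|\ge s/4$. Since $qd\ge2$, the mean of $\cos^2qz'$ over any interval of length at least $d$ is at least $1/4$. The function $s(z')/(d+|z-z'|)$ varies by a bounded factor over a distance $2d$. So the left side is at least

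$$c\,d^2\int_{|z'|\le(\tau-1)\ell}\frac{s(z')\,dz'}{d+|z-z'|}.$$

If $|z|\le(\tau-1)\ell$, an interval of length $\ell$ next to $z$ contributes at least $c\,d^2Ls(z)$. Otherwise the interval $|z'|\le\ell$ contributes at least $c\,d^2/\tau$, and $1/\tau\ge Ls(z)$ for such $z$. This proves (20).

### Solution of the scalar equation

Let $Q_\pm$ be the positive and negative parts of $Q$. Put $u=\mathcal G(Q_+/s)$ and $A=d^2L/(\omega w)^2$. For large $\Lambda$, (19) and (20) give, on $S$,

$$A_1s\le u\le A_2s,\qquad\mathcal G(Q_-/s)\le A_3s,$$

with $A_1=c\Lambda A$, $A_2=C\Lambda A$ and $A_3=C\sqrt\Lambda A$. Let $\theta=A_1^{3/2}/(2A_2)$. Since $\theta^2$ is proportional to $\Lambda A$, we can fix $\Lambda$ so large that $A_3\le\theta^2$.

Consider the truncated map

$$\varphi\mapsto\mathcal G\big(Q/\max(\varphi,\theta s)\big)$$

on continuous axially symmetric functions on $S$. It is continuous and has relatively compact range, so Schauder's theorem gives a fixed point. The same formula extends it to $\mathbb R^3$, where it tends to zero at infinity.

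At points of $S$ where $\varphi>u/\sqrt{A_1}$, one has $\varphi>\sqrt{A_1}\,s$. Hence $(-\Delta+\kappa^2)(\varphi-u/\sqrt{A_1})\le0$ wherever this difference is positive. By the maximum principle it is nowhere positive. Thus $\max(\varphi,\theta s)\le A_2s/\sqrt{A_1}$ on $S$. Inserting this into the fixed point equation gives

$$\varphi\ \ge\ \frac{\sqrt{A_1}}{A_2}\,u-\frac{A_3}{\theta}\,s\ \ge\ \theta s\quad\text{on }S .$$

The truncation is therefore inactive, and $\varphi$ solves (18). It is positive everywhere by the maximum principle, and smooth by elliptic regularity.

From (18), (19) and $\varphi\ge\theta s$, the resulting magnet satisfies

$$|\mathbf b|^2\le\frac{C(1+m\ell)}{m^2\ell^2d^2L},\qquad\int|\mathbf b|^2\le\frac{C\tau(1+m\ell)}{m^2\ell L}. \tag{21}$$

For $d=\ell$, both $L$ and $\tau$ are absolute constants, so

$$g^2B_{\max}^2R^2\le C\,\frac{1+X}{X^2},\qquad g^2mU\le C\,\frac{1+X}X . \tag{22}$$

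For $d=w$ and large $X$, we have $\tau\le C\log\log X$ and $m\ell=X/4\tau\ge\sqrt X$. Hence $L\ge c\log X$, and

$$g^2mU\le C\,\frac{\log\log X}{\log X}. \tag{23}$$

When $\kappa>0$, the function $\varphi$ decays exponentially. The solution is then a trapped mode, although its frequency lies in the photon continuum.

### Unbounded amplitude

Take $\kappa=0$, and call the resulting magnet $\mathbf b_*$. Put $\sigma=-\Delta\varphi=-W(m)\varphi$. The spherical mean of $\varphi$ outside $\Omega$ is $\int\sigma/4\pi|\mathbf x|$, so $\int\sigma>0$.

The operator $W$ is symmetric under the pairing $\int uv$, and $G_0\sigma=\varphi$. Therefore

$$\int\sigma\,(1+K(m))v=\int\sigma v+\int(W\varphi)v=0\quad\text{for every }v .$$

Pair (11) with $\sigma$, and use $\|K(m+i\delta)-K(m)\|=O(\delta^{1/2})$. This gives $\liminf_{\delta\to0}\delta^{1/2}\|a_\delta\|_\Omega>0$. Hence every homogeneous oscillation satisfies

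$$\limsup_{t\to\infty}\ t^{-1/2}\|a(t)\|_\Omega>0 . \tag{24}$$

### Unbounded power

We detune $\mathbf b_*$ slightly and add a weak second magnet that radiates. Write (13) as $M(\mathbf b)u=h$ on $\dot H^1$, with scalar product $\langle\nabla\cdot,\nabla\cdot\rangle$. The operator $M(\mathbf b)-1$ is compact.

Let $\mathcal N=\ker M(\mathbf b_*)$, with orthogonal projection $\Pi$. By (6), the anti-Hermitian part of $M$ is semidefinite. So for every $\phi\in\mathcal N$ the source $\phi\mathbf b_*$ is nonradiating, and $\phi$ is also a null vector of the adjoint. It follows that $M(\mathbf b_*)$ preserves $\mathcal N^\perp$ and is invertible there.

The vector $\phi_0=\Pi h$ is nonzero, because $\langle\nabla\varphi,\nabla h\rangle=\int\sigma>0$. It is harmonic for $|\mathbf x|>R/2$. It cannot vanish identically there, since $\langle\nabla\phi_0,\nabla h\rangle>0$. Choose a ball $\Omega'$, with closure in the shell $R/2<|\mathbf x|<R$, on which $\phi_0\neq0$.

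There is a magnet $\mathbf b'=\nabla\times\mathbf A$ in $\Omega'$ for which $\phi_0\mathbf b'$ radiates. Otherwise, integration by parts would give $(\nabla\phi_0-im\phi_0\mathbf n)\times\mathbf e=0$ in $\Omega'$ for all $\mathbf e\perp\mathbf n$. Comparing $\mathbf n$ with $-\mathbf n$ would then force $\phi_0=0$ in $\Omega'$.

Consider the magnets

$$\mathbf b_\mu=\frac{\mathbf b_*+\mu\mathbf b'}{\sqrt{1-\delta}},\qquad\mu\to0,\qquad\mu^{3/2}\le\delta\le2\mu^{3/2},$$

with $\delta$ chosen to avoid the discrete set of exceptional couplings. Equation (13) becomes

$$\big(M(\mathbf b_*)-\delta+\mu V_1+\mu^2V_2\big)u=(1-\delta)h,$$

where $V_1$ contains the cross terms between $\mathbf b_*$ and $\mathbf b'$. For $\phi\in\mathcal N$, the field $\Sigma(\phi\mathbf b_*)=\Sigma^\dagger(\phi\mathbf b_*)$ vanishes on $\Omega'$. Hence $\Pi V_1\Pi=0$.

Split $u=\phi+\chi$ along $\mathcal N\oplus\mathcal N^\perp$. The two components of the equation give

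$$\|\chi\|=O(1+\mu\|\phi\|),\qquad-\delta\phi=(1-\delta)\phi_0+O(\mu+\mu^2\|\phi\|).$$

Thus $\delta u\to-\phi_0$, and $(\delta/\mu)\chi$ stays bounded.

Let $\mathcal R\mathbf F=\mathbf n\times\hat{\mathbf F}(m\mathbf n)$. Since $\mathcal R(\phi\mathbf b_*)=0$,

$$\frac\delta\mu\,\mathcal R\big(u(\mathbf b_*+\mu\mathbf b')\big)=\mathcal R\Big(\frac\delta\mu\chi\,\mathbf b_*+\delta u\,\mathbf b'\Big).$$

Suppose that $P$ stayed bounded along a subsequence. By (9) the left side would tend to zero. For a weak limit $\chi_\infty$ of $(\delta/\mu)\chi$, the source $\chi_\infty\mathbf b_*-\phi_0\mathbf b'$ would then be nonradiating. Its field would vanish outside two disjoint closed balls. The part of the field in $\overline{\Omega'}$ would be a compactly supported solution of (3) with source $-\phi_0\mathbf b'$, contradicting the choice of $\mathbf b'$. Therefore $P(\mathbf b_\mu)\to\infty$, while $\mathbf b_\mu\to\mathbf b_*$ uniformly.

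Combining (22)–(24) with Theorem 2, we reach the main result.

**Theorem 3.** *For all $g,m,R>0$, each of the following occurs for suitable magnets in $\Omega$:*

1. *a trapped mode, that is, an exactly periodic solution of finite energy;*
2. *growth of every homogeneous oscillation, as in (24);*
3. *steady power $P\to\infty$ at fixed $\rho$, along a uniformly convergent sequence of magnets.*

*For any one of these phenomena, let $B_c$ and $U_c$ be the infima of $B_{\max}$ and $U$ at which it occurs, using the limiting values in case 3. Then*

$$\max\Big(\frac1X,\frac2{X^2}\Big)\ \le\ g^2B_c^2R^2\ \le\ C\,\frac{1+X}{X^2}, \tag{25}$$

$$c\,\frac{1+X}{X\log(2+X)}\ \le\ g^2mU_c\ \le\ C\,\frac{(1+X)\log\log(16+X)}{X\log(2+X)}. \tag{26}$$

The damping rate proposed in [4] for $X\ll1$ is $\Gamma=m^2g^2U/2\pi$. The ratio $\Gamma/m$ reappears in (26) as the quantity that controls the onset of trapping.

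## 7. Summary

The backreaction of magnetically induced radiation on a homogeneous axion oscillation was determined to all orders in the coupling. The oscillation is never damped away. Except at a discrete set of couplings, it settles to a steady state, accompanied by at most finitely many trapped modes. The steady state radiates the power (9), which is supplied by an inward axion flux. For the laboratory parameters of [4], the amplitude changes by less than one part in $10^{23}$. This does not affect the decay of finite clumps [5–7], which have no external supply.

The critical field (25) is determined up to an absolute constant for all masses and sizes. Equation (26) shows that arbitrarily little magnetic energy can trap an axion if the magnet is long enough.

The constants $c$ and $C$ were not computed, and the factor $\log\log mR$ between the two sides of (26) remains open. All statements concern the linearized vacuum equations, as in [4]. Plasma effects, two-photon parametric resonance and the nonlinear terms that matter at large amplitude are not included.
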